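\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}

\title[The one-phase Muskat problem]{An elementary proof of global well-posedness for the one-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong, Gancedo and Nguyen proved that the three dimensional one-phase Muskat problem with periodic Lipschitz data has a global strong solution, with time derivative in $L^\infty_tL^{2+\delta}_x$, and that this is the only viscosity solution. We give a short proof of their theorem which uses only textbook facts about the Laplacian. It works in every dimension and gives an explicit $\delta$. The $L^{2+\delta}$ bound comes from one superharmonic function of the pressure gradient, the solution from an obstacle problem, and uniqueness from a test function that is shared by a subsolution and a supersolution. No layer potentials, singular integrals or regularized equations are needed.
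\end{abstract}

\maketitle

\section{Introduction}

The one-phase Muskat problem describes a fluid which moves under gravity in a porous medium and is bounded above by a dry region. Its free boundary need not become smooth: acute corners can persist for a positive time \cite{APW}. A global theory for large data must therefore handle Lipschitz interfaces, and it is then not obvious that the interface obeys its law of motion pointwise.

Weak solutions of the related Hele-Shaw problem were obtained through variational inequalities by Elliott and Janovsk\'y \cite{EJ}, and as viscosity solutions by Kim \cite{Kim} and by Chang-Lara, Guillen and Schwab \cite{CGS}. For the Muskat problem with periodic Lipschitz data of any size, Dong, Gancedo and Nguyen constructed global solutions which are both strong and viscosity solutions, first in two space dimensions \cite{DGN2} and then in three \cite{DGN3}. Their method has been adapted to point injection in \cite{Liang}. Two later works treat all dimensions and rougher data. Alazard and Koch \cite{AK} built a semi-flow of variational solutions from an obstacle problem. Schwab, Tu and Turanova \cite{STT} proved well-posedness for viscosity solutions with bounded uniformly continuous data. The latter paper does not address the strong formulation, and it leaves open whether the two notions agree for rough data.

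The purpose of this paper is to prove the whole main theorem of \cite{DGN3} by elementary means. Let $\T^d=\Rr^d/\Zz^d$, and let the fluid occupy
\[
\Omega_{f(t)}=\{(x,z)\in\T^d\times\Rr:\ z<f(x,t)\}.
\]
Darcy's law, with constant pressure on the free boundary, reduces to
\begin{equation}\label{Muskat}
\p_tf=-\ka G(f)f,
\end{equation}
where $\ka>0$ is a constant and $G(f)$ is the Dirichlet-Neumann operator of $\Omega_f$; see \cite{AMS,NP}. The definitions of $G(f)f$ and of viscosity solutions are those of \cite{DGN3}. They are recalled in Definitions \ref{def:G} and \ref{def:visc}.

\begin{theo}\label{theo:main}
Let $d\ge1$ and $f_0\in W^{1,\infty}(\T^d)$, and set
\begin{equation}\label{delta}
L=\|\na f_0\|_{L^\infty},\qquad \delta_*=\frac1{2(d+1)(1+L^2)}.
\end{equation}
There is a function $f$ with $f(\cdot,0)=f_0$,
\[
f\in C(\T^d\times[0,\infty))\cap L^\infty((0,\infty);W^{1,\infty}(\T^d)),\qquad
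\p_tf\in L^\infty((0,\infty);L^{2+\delta_*}(\T^d)),
\]
which has the following properties.
\begin{itemize}
\item Equation \eqref{Muskat} holds in $L^\infty_tL^{2+\delta_*}_x$.
\item $f$ is a viscosity solution of \eqref{Muskat}, and it is the only one with initial data $f_0$.
\item For all $t>0$ we have $\|\na f(t)\|_{L^\infty}\le\|\na f_0\|_{L^\infty}$, and any two such solutions obey
\begin{equation}\label{stability}
\|f_1(t)-f_2(t)\|_{L^\infty}\le\|f_1(0)-f_2(0)\|_{L^\infty}.
\end{equation}
\end{itemize}
\end{theo}

The case $d=2$ is \cite[Theorem 1.1]{DGN3}. Since $\delta_*$ may be decreased, it can be taken to depend only on $\|f_0\|_{W^{1,\infty}}$, as it does there. The exponent \eqref{delta} is not claimed to be sharp. The proof also shows that for periodic Lipschitz data the obstacle problem produces the viscosity solution.

\subsection{Difficulties and main ideas}
The proof in \cite{DGN3} adds a term $\eps\Delta f$ to \eqref{Muskat} and establishes global $H^2$ and $H^3$ bounds for the regularized equation. It then passes to the limit in a layer potential representation of $G(f)f$. These steps rely on the Dahlberg--Kenig theory \cite{DK}. Uniqueness requires evaluating the equation at points where a solution is only pointwise $C^{1,1}$, which is done with the Jerison--Kenig $W^{1,3+\eps}$ estimate \cite{JK95}. We use none of these results.

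Let $p$ be the pressure, and let $H(f)=1-G(f)f$ be its flux through the graph, as in \cite{STT}. The argument has four steps.

\emph{1. The $L^{2+\delta}$ bound.} On a Lipschitz graph domain, $\na p$ takes its values in a fixed cone around the downward vertical. We observe that, for a suitable $c>0$, the function
\[
2(-\p_zp)^{1+\delta}-c\,|\na p|^{1+\delta}
\]
is then positive and superharmonic. One application of Green's identity bounds $H(f)$ in $L^{2+\delta}$. The measure $H(f)\,dx$ is harmonic measure with pole at infinity, so this bound is a form of Dahlberg's theorem \cite{Dahlberg}. For $\delta=0$ the computation reduces to a Rellich identity, as in \cite{JK80,AA}. The pointwise inequality behind superharmonicity is that of Stein and Weiss \cite{SW}, and the device of combining two powers recalls P.~Stein's proof of the M.~Riesz theorem \cite{Stein}. We have not found this proof of the $L^{2+\delta}$ bound in the literature.

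\emph{2. Existence.} The time integral of the pressure solves an obstacle problem in which $t$ is only a parameter. This is Baiocchi's transformation \cite{Baiocchi}, used for Hele-Shaw flow in \cite{EJ} and for \eqref{Muskat} in \cite{AK}, which is the closest work to this step. In the periodic setting, the maximum principle traps the difference quotients of its solution between two pressures. Together with Step 1, this gives a strong solution directly.

\emph{3. Strong solutions are viscosity solutions.} The pressure increases with the domain and $\int H(f)=1$. Hence $\int_{\{f>g\}}H(f)\le\int_{\{f>g\}}H(g)$, which lets us compare a strong solution with a test function. This is the mechanism of Crandall and Tartar \cite{CT}; an $L^1$ contraction for the Muskat flow appears in \cite{AK}.

\emph{4. Uniqueness.} We insert one $C^{1,1}$ function between the sup-convolution of a subsolution and the inf-convolution of a supersolution. The nonlocal terms in the two viscosity inequalities are then identical, and no estimate on $G$ is needed. The insertion lemma is Ilmanen's \cite{Ilmanen}. Its version for sets was applied to Hele-Shaw type flows by Cardaliaguet and Rouy \cite{CR}; see also \cite{CL,TZ}. Here we adapt their idea to graphs.

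Apart from basic real analysis, we take for granted only the classical theory of the Laplacian: maximum principles, Hopf's lemma, Jensen's formula, solvability of the Dirichlet problem, and the $W^{2,s}$ and Schauder estimates \cite{GT}.

\subsection{Organization of the paper}
Section \ref{sec:reform} rewrites the equation in terms of the flux and lists its properties. The main one is proved in Section \ref{sec:flux}. Section \ref{sec:visc} contains Steps 3 and 4, and Section \ref{sec:obstacle} contains Step 2. The theorem is assembled in Section \ref{sec:proof}.

\section{Reformulations}\label{sec:reform}

\begin{nota}
We write $n=d+1$, $\cC=\T^d\times\Rr$, $s_\pm=\max(\pm s,0)$ and $N(x)=(-\na f(x),1)$. The vertical unit vector is $e_z$. For functions on $\cC$, the operators $\na$ and $\Delta$ act in all $n$ variables. Functions on $\T^d$ are identified with periodic functions on $\Rr^d$. After rescaling time, we assume that $\ka=1$.
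\end{nota}

\begin{defi}\label{def:G}
For $f\in W^{1,\infty}(\T^d)$, let $\phi$ be the harmonic function in $\Omega_f$ with $\phi(x,f(x))=f(x)$ and $\na\phi\in L^2(\Omega_f)$. Wherever $N(x)$ and the limit exist, we set
\[
(G(f)f)(x)=\lim_{r\to0^+}\frac{\phi(x,f(x))-\phi\big((x,f(x))-rN(x)\big)}{r}.
\]
\end{defi}

The function $\phi$ minimizes the Dirichlet energy. By truncation it takes values in $[\min f,\max f]$, and by the exterior cone condition it is continuous up to the boundary. Expansion in Fourier series in $x$ shows that a harmonic function of finite energy on $\{z<z_0\}$ tends to a constant as $z\to-\infty$, and that its derivatives decay exponentially.

Define the \emph{pressure} by $p_f=\phi-z$ in $\Omega_f$ and $p_f=0$ elsewhere. It is continuous on $\cC$ and harmonic in $\Omega_f$, and $p_f-z_-$ is bounded. In terms of the \emph{flux}
\begin{equation}\label{def:H}
H(f)(x)=\lim_{r\to0^+}\frac1r\,p_f\big((x,f(x))-rN(x)\big),
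\end{equation}
we have $G(f)f=1-H(f)$, and \eqref{Muskat} reads
\begin{equation}\label{MuskatH}
\p_tf=H(f)-1.
\end{equation}
Translating the domain translates the pressure, so that for $y\in\Rr^d$ and $c\in\Rr$,
\begin{equation}\label{invariance}
p_{f(\cdot+y)+c}(x,z)=p_f(x+y,z-c),\qquad H(f(\cdot+y)+c)=H(f)(\cdot+y).
\end{equation}
All our comparisons on $\cC$ use the following maximum principle.

\begin{lemm}\label{lemm:max}
Let $w\in C(\cC)$ be bounded above and vanish for large $z$. If $w$ is subharmonic in $\{w>0\}$, then $w\le0$.
\end{lemm}
\begin{proof}
Suppose that $w=0$ for $z\ge R$, and let $\eps>0$. The set where $w-\eps(R-z)_+>0$ is bounded and open, and lies in $\{w>0\}\cap\{z<R\}$. This function is subharmonic in that set and vanishes on its boundary, so the set is empty. Now let $\eps\to0$.
\end{proof}

\begin{lemm}\label{lemm:p}
Let $f,g,f_k\in W^{1,\infty}(\T^d)$.
\begin{itemize}
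\item[(i)] $p_f>0$ in $\Omega_f$. If $f\le g$, then $p_f\le p_g$.
\item[(ii)] If $f_k\to f$ uniformly, then $p_{f_k}\to p_f$ locally uniformly.
\item[(iii)] If $\|\na f\|_{L^\infty}\le L$, then $\p_zp_f\le0$ and $|\na_xp_f|\le L|\p_zp_f|$ in $\Omega_f$.
\end{itemize}
\end{lemm}
\begin{proof}
For (i), apply Lemma \ref{lemm:max} to $-p_f$ and to $p_f-p_g$, and use the strong maximum principle. By (i) and \eqref{invariance}, with $\eps_k=\|f_k-f\|_{L^\infty}$,
\[
p_f(x,z+\eps_k)\le p_{f_k}(x,z)\le p_f(x,z-\eps_k),
\]
which gives (ii). If $c\ge L|y|$, then $f\le f(\cdot+y)+c$, and so $p_f(x,z)\le p_f(x+y,z-c)$. Hence $y\cdot\na_xp_f-c\,\p_zp_f\ge0$ in $\Omega_f$ for all such $(y,c)$, which is (iii).
\end{proof}

The next proposition contains the only estimate in the paper. It is proved in Section \ref{sec:flux}.

\begin{prop}\label{prop:flux}
Let $f\in W^{1,\infty}(\T^d)$ with $\|\na f\|_{L^\infty}\le L$, and set $M=\sqrt{1+L^2}$ and $\delta=1/(2nM^2)$. The limit \eqref{def:H} exists for a.e.\ $x$, and
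\begin{equation}\label{Hbounds}
H(f)\ge0,\qquad \int_{\T^d}H(f)\,dx=1,\qquad \|H(f)\|_{L^{2+\delta}}\le2M^2.
\end{equation}
Moreover,
\begin{equation}\label{Hweak}
\int_\cC p_f\,\Delta\varphi\,dx\,dz=\int_{\T^d}\varphi(x,f(x))\,H(f)(x)\,dx\qquad\forall\varphi\in C_c^\infty(\cC).
\end{equation}
\end{prop}

We record two consequences.

\begin{lemm}\label{lemm:cont}
Let $f,f_k\in W^{1,\infty}(\T^d)$, with $f_k\to f$ uniformly. Then $H(f_k)\to H(f)$ in the sense of distributions. If in addition $(f_k)$ is bounded in $C^{1,1}$, then $H(f_k)$ and $H(f)$ are everywhere defined and continuous, and $H(f_k)\to H(f)$ uniformly.
\end{lemm}
\begin{proof}
In \eqref{Hweak} take $\varphi=\zeta(x)\chi(z)$, where $\chi=1$ on the ranges of $f$ and of all $f_k$. Lemma \ref{lemm:p}(ii) gives the first claim.

For the second we use the boundary Schauder estimate \cite[Section 8.11]{GT}: a harmonic function vanishing on a $C^{1,1/2}$ portion of the boundary is $C^{1,1/2}$ up to that portion, with local bounds that depend only on its supremum and on the portion. It shows that $H(f_k)=-(-\na f_k,1)\cdot\na p_{f_k}(x,f_k(x))$ is bounded in $C^{1/2}(\T^d)$, and it applies to $f$ as well. The Arzel\`a--Ascoli theorem and the first claim finish the proof.
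\end{proof}

\begin{lemm}\label{lemm:Kato}
For all $f,g\in W^{1,\infty}(\T^d)$,
\[
\int_{\{f>g\}}H(f)\,dx\le\int_{\{f>g\}}H(g)\,dx.
\]
\end{lemm}
\begin{proof}
Let $m=\max(f,g)$ and $E=\{f>g\}$. Almost everywhere on $E$ we have $m=f$ and $\na m=\na f$. Since $p_m\ge p_f$, formula \eqref{def:H} gives $H(m)\ge H(f)$ a.e.\ on $E$. Likewise $H(m)\ge H(g)$ a.e.\ on $E^c$. Therefore
\[
\int_EH(f)+\int_{E^c}H(g)\le\int_{\T^d}H(m)=1=\int_{\T^d}H(g).\qedhere
\]
\end{proof}

\section{\texorpdfstring{$L^{2+\delta}$}{L(2+delta)} estimate for the flux}\label{sec:flux}

In this section we prove Proposition \ref{prop:flux}. Write $p=p_f$ and $q=1+\delta\in(1,2)$.

\medskip\noindent\textbf{Step 1. Smooth graphs.}
Let $f$ be smooth, so that $p$ is smooth on $\overline{\Omega_f}$. Set
\[
v=\na p,\qquad a=-\p_zp,\qquad A=\na^2p.
\]
As $z\to-\infty$, we have $v\to-e_z$ and $A\to0$ exponentially. By Lemma \ref{lemm:p}(iii),
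\begin{equation}\label{cone}
0<a\le|v|\le Ma\quad\text{on }\overline{\Omega_f}.
\end{equation}
The strict inequality follows from the strong maximum principle in the interior and from Hopf's lemma on the boundary. Differentiating $p(x,f(x))=0$ gives $v=-aN$ on the graph. Hence
\begin{equation}\label{Ha}
H(f)=-N\cdot v=|N|^2a\le M^2a
\end{equation}
there, and \eqref{Hweak} is Green's identity.

Let $\Phi=F(v)$, where $F$ is smooth on the open lower half space. Apply Green's identity to $p$ and $\Phi$ on $\Omega_f\cap\{z>-R\}$ and let $R\to\infty$. The boundary term at the bottom is $\int_{\T^d}(\Phi\,\p_zp-p\,\p_z\Phi)\,dx$, which tends to $-F(-e_z)$. Thus
\begin{equation}\label{Green}
\int_{\T^d}\Phi(x,f(x))\,H(f)\,dx=F(-e_z)+\int_{\Omega_f}p\,\Delta\Phi\,dx\,dz.
\end{equation}
The choice $\Phi=1$ gives $\int H(f)=1$. Next we choose
\[
\Phi=2a^q-M^{-q}|v|^q.
\]
By \eqref{cone} we have $\Phi\ge a^q$. We claim that $\Delta\Phi\le0$.

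The matrix $A$ is symmetric and has zero trace. Each eigenvalue $\lambda$ is thus minus the sum of the other $n-1$, and so $\lambda^2\le(n-1)(|A|^2-\lambda^2)$, where $|A|$ is the Hilbert--Schmidt norm. Consequently $|Ae|^2\le(1-\frac1n)|A|^2$ for every unit vector $e$. The components of $v$ are harmonic, so with $e=v/|v|$,
\begin{align*}
\Delta|v|^q&=q|v|^{q-2}\big(|A|^2-(2-q)|Ae|^2\big)\ge\frac qn|v|^{q-2}|A|^2\ge\frac qnM^{q-2}a^{q-2}|A|^2,\\
\Delta a^q&=q\delta\,a^{q-2}|Ae_z|^2\le q\delta\,a^{q-2}|A|^2.
\end{align*}
It follows that
\[
\Delta\Phi\le q\,a^{q-2}|A|^2\Big(2\delta-\frac1{nM^2}\Big)=0,
\]
as claimed. Now \eqref{Ha} and \eqref{Green} yield
\[
\int_{\T^d}H(f)^{2+\delta}\,dx\le M^{2q}\int_{\T^d}a^q\,H(f)\,dx\le M^{2q}\int_{\T^d}\Phi\,H(f)\,dx\le2M^{2q},
\]
which implies the last bound in \eqref{Hbounds}.

\medskip\noindent\textbf{Step 2. Lipschitz graphs.}
Let $f_k$ be mollifications of $f$. Then $\|\na f_k\|_{L^\infty}\le L$ and $f_k\to f$ uniformly. By Step 1, a subsequence of $H(f_k)$ converges weakly in $L^{2+\delta}$ to some function $\omega$. By Lemma \ref{lemm:p}(ii), both \eqref{Hbounds} and \eqref{Hweak} hold for $f$ with $\omega$ in place of $H(f)$.

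\medskip\noindent\textbf{Step 3. The pointwise limit.}
It remains to show that the limit \eqref{def:H} exists and equals $\omega$ almost everywhere. We use a standard blow-up. Fix a Lebesgue point of $\omega$ at which $f$ is differentiable. After a translation, this point is $0$ and $f(0)=0$. Write $N=N(0)$, and regard $p$ as a function on $\Rr^n$.

By Step 2, $\mu=\Delta p$ is the image of $\omega\,dx$ under $x\mapsto(x,f(x))$. Thus $p$ is subharmonic, and
\[
\mu(B_s)\le\int_{|x|<s}\omega\,dx\le Cs^{n-1}\qquad(s\le1).
\]
Since $p(0)=0$, Jensen's formula gives
\[
\frac1{|\p B_R|}\int_{\p B_R}p\,d\sigma=\int_0^R\frac{\mu(B_s)}{|\p B_s|}\,ds\le CR\qquad(R\le1).
\]
As $p\ge0$, the sub-mean value inequality on $B_{|X|}(X)\subset B_{2|X|}$ shows that $p(X)\le C|X|$ for $|X|\le\frac12$. The functions $p_r(X)=p(rX)/r$ are therefore locally bounded as $r\to0$.

Let $P(X)=\omega(0)|N|^{-2}(N\cdot X)_-$. For $\varphi\in C_c^\infty(\Rr^n)$, the choice of the point gives
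\[
\int p_r\,\Delta\varphi=\int\varphi\Big(x,\frac{f(rx)}r\Big)\omega(rx)\,dx\ \longrightarrow\ \omega(0)\int\varphi(x,\na f(0)\cdot x)\,dx=\int P\,\Delta\varphi.
\]
So if $Q$ is any weak-$*$ limit point of $p_r$ in $L^\infty_{\rm loc}$, then $Q-P$ is harmonic in $\Rr^n$. Both $Q$ and $P$ vanish in the half space $\{N\cdot X>0\}$, hence $Q=P$ by analyticity. Thus $p_r\to P$ weakly-$*$. For small $r$, the functions $p_r$ and $P$ are harmonic in $B_{1/2}(-N)$, and the mean value property gives
\[
\frac{p(-rN)}r=p_r(-N)\ \longrightarrow\ P(-N)=\omega(0).
\]
This proves Proposition \ref{prop:flux}.\qed

\section{Viscosity solutions}\label{sec:visc}

\begin{defi}\label{def:visc}
A \emph{test function} is a function $\psi\in C((0,T);C^{1,1}(\T^d))$ such that $\p_t\psi$ is continuous on $\T^d\times(0,T)$. Its \emph{residual} is
\[
\mathcal R[\psi]=\p_t\psi+G(\psi)\psi=\p_t\psi+1-H(\psi).
\]
An upper semicontinuous $f:\T^d\times[0,T]\to\Rr$ is a \emph{viscosity subsolution} if $\mathcal R[\psi](x_0,t_0)\le0$ whenever $\psi$ is a test function, $t_0\in(0,T)$, and $(x_0,t_0)$ maximizes $f-\psi$ over $\T^d\times[t_0-r,t_0]$ for some $r>0$. A \emph{viscosity supersolution} is lower semicontinuous and satisfies $\mathcal R[\psi](x_0,t_0)\ge0$ at the corresponding minima. A \emph{viscosity solution} is both. On $[0,\infty)$ these conditions are required for every $T$.
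\end{defi}

By Lemma \ref{lemm:cont}, the residual of a test function is continuous. By \eqref{invariance}, it does not change when a constant is added to $\psi$.

\subsection{Strong solutions are viscosity solutions}

\begin{prop}\label{prop:strongvisc}
Let $f\in C(\T^d\times[0,T])$ be uniformly Lipschitz in $x$. Suppose that $\p_tf\in L^\infty_tL^2_x$ and that \eqref{MuskatH} holds almost everywhere. Then $f$ is a viscosity solution.
\end{prop}
\begin{proof}
Suppose that $(x_0,t_0)$ maximizes $f-\psi$ over $Q=\T^d\times[t_0-r,t_0]$, where we may take $r<t_0$, and that $\mathcal R[\psi](x_0,t_0)>0$. Add to $\psi$ a small positive multiple of
\[
(t-t_0)^2+\sum_{j=1}^d\sin^2\big(\pi(x_j-x_{0,j})\big).
\]
By Lemma \ref{lemm:cont} the residual remains positive at $(x_0,t_0)$, and this is now the only maximum point in $Q$. Next add a constant to $\psi$, so that $w=f-\psi$ has a small positive maximum. By compactness we can arrange that
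\[
w(x_0,t_0)>0,\qquad w(\cdot,t_0-r)\le0,\qquad \mathcal R[\psi]>0\ \text{ on }Q\cap\{w>0\}.
\]
We have $\p_tw=H(f)-H(\psi)-\mathcal R[\psi]$. The chain rule, and Lemma \ref{lemm:Kato} at each time, give
\[
0<\int_{\T^d}w_+(x,t_0)\,dx=\iint_{Q\cap\{w>0\}}\big(H(f)-H(\psi)-\mathcal R[\psi]\big)\,dx\,dt\le0.
\]
This contradiction shows that $f$ is a subsolution. At a minimum with negative residual, subtract the perturbation and argue in the same way with $w=\psi-f$.
\end{proof}

\subsection{The comparison principle}
The following is a periodic form of Ilmanen's lemma \cite{Ilmanen}; see also \cite{Bernard,FZ,Krystof}. We include a proof, which is the familiar argument for the regularity of convex envelopes (compare \cite{KK}).

\begin{lemm}\label{lemm:insert}
Let $U\le V$ be periodic functions on $\Rr^d$ such that $U+K|x|^2$ is convex and $V-K|x|^2$ is concave. Then there is $\psi\in C^{1,1}(\T^d)$ with $U\le\psi\le V$.
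\end{lemm}
\begin{proof}
Let $\mathcal F$ be the family of periodic functions $\varphi\le V$ for which $\varphi+K|x|^2$ is convex. It contains $U$, and its pointwise supremum $\psi$ belongs to $\mathcal F$. For each $y$, the function
\[
x\mapsto\tfrac12\big(\psi(x+y)+\psi(x-y)\big)-K|y|^2
\]
also belongs to $\mathcal F$, because $\frac12(V(x+y)+V(x-y))-K|y|^2\le V(x)$. It is therefore at most $\psi$. Together with the convexity of $\psi+K|x|^2$, this gives
\[
|\psi(x+y)+\psi(x-y)-2\psi(x)|\le2K|y|^2.
\]
So the distributional Hessian of $\psi$ is bounded.
\end{proof}

\begin{prop}\label{prop:comparison}
Let $f_1$ be a viscosity subsolution and $f_2$ a viscosity supersolution on $\T^d\times[0,T]$. If $f_1\le f_2$ at $t=0$, then $f_1\le f_2$ on $\T^d\times[0,T)$.
\end{prop}
\begin{proof}
Suppose not. For small $\eta>0$, the function $\gamma(t)=\eta/(T-t)$ then satisfies $\theta:=\sup(f_1-f_2-\gamma)>0$. For $K>0$ consider
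\[
\Psi=f_1(y_1,t_1)-f_2(y_2,t_2)-\gamma(t)-K\sum_{j=1}^2\big(|y_j-x|^2+(t_j-t)^2\big),
\]
where $x,y_j\in\Rr^d$, $t_j\in[0,T]$ and $t\in[0,T)$. By semicontinuity and periodicity, $\Psi$ attains its maximum, which is at least $\theta$. We mark the coordinates of a maximum point with bars.

Both $\gamma(\bar t)$ and the penalty term are at most $\max f_1-\min f_2$. So as $K\to\infty$, the time $\bar t$ stays away from $T$, while $\bar y_j-\bar x\to0$ and $\bar t_j-\bar t\to0$. If $\bar t\to0$ along a sequence, semicontinuity would give $\theta\le\max(f_1-f_2)(\cdot,0)\le0$. We can therefore fix $K$ so large that $\bar t,\bar t_1,\bar t_2\in(0,T)$. Differentiating $\Psi$ in $t$ gives
\begin{equation}\label{dt}
2K(\bar t_1-\bar t)+2K(\bar t_2-\bar t)=\gamma'(\bar t)>0.
\end{equation}

Now freeze $t=\bar t$, set $c=\max\Psi+\gamma(\bar t)$, and define
\begin{align*}
U(x)&=\max_{y,s}\big\{f_1(y,s)-K|y-x|^2-K(s-\bar t)^2\big\},\\
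V(x)&=\min_{y,s}\big\{f_2(y,s)+K|y-x|^2+K(s-\bar t)^2\big\}+c.
\end{align*}
Then $U\le V$ and $U(\bar x)=V(\bar x)$. At $x=\bar x$, the maximum is attained at $(\bar y_1,\bar t_1)$ and the minimum at $(\bar y_2,\bar t_2)$. The function $U+K|x|^2$ is a supremum of affine functions, and $V-K|x|^2$ is an infimum of affine functions. Lemma \ref{lemm:insert} thus provides $\psi\in C^{1,1}(\T^d)$ with $U\le\psi\le V$. Taking $x=y-\bar y_j+\bar x$ in the definitions of $U$ and $V$, we find for all $(y,s)$ that
\begin{align*}
f_1(y,s)&\le\psi(y-\bar y_1+\bar x)+K|\bar y_1-\bar x|^2+K(s-\bar t)^2,\\
f_2(y,s)&\ge\psi(y-\bar y_2+\bar x)-K|\bar y_2-\bar x|^2-K(s-\bar t)^2-c,
\end{align*}
with equality at $(\bar y_1,\bar t_1)$ and at $(\bar y_2,\bar t_2)$, respectively. Both right-hand sides are test functions. By \eqref{invariance}, the two viscosity inequalities read
\[
2K(\bar t_1-\bar t)\le H(\psi)(\bar x)-1\le-2K(\bar t_2-\bar t).
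\]
This contradicts \eqref{dt}.
\end{proof}

\section{The obstacle problem}\label{sec:obstacle}

Given $g\in W^{1,\infty}(\T^d)$ and $t\ge0$, we look for $u\in C(\cC)$ such that
\begin{equation}\label{obstacle}
\begin{gathered}
u\ge0,\qquad \Delta u=\one_{\{z>g(x)\}}\one_{\{u>0\}}\quad\text{in the sense of distributions},\\
u=0\ \text{ for large }z,\qquad u-tz_-\ \text{ is bounded}.
\end{gathered}
\end{equation}
This problem is studied in much greater generality in \cite{AK}. The periodic case needs only the following standard argument.

\begin{lemm}\label{lemm:obstacle}
Problem \eqref{obstacle} has a unique solution $u[g,t]$. If $g\le\tilde g$ and $t\le\tilde t$, then $u[g,t]\le u[\tilde g,\tilde t]$.
\end{lemm}
\begin{proof}
Let $u$ and $\tilde u$ be solutions for the two sets of data. In $\{u>\tilde u\}$ we have $u>0$, and so $\Delta u=\one_{\{z>g\}}\ge\Delta\tilde u$. Lemma \ref{lemm:max} gives $u\le\tilde u$. This proves monotonicity and uniqueness.

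For existence, let $D=\{z>g(x)\}$, $m=\max g$ and $R=m+t+1$. The functions $v\in H^1_{\rm loc}(\cC)$ with $\na v\in L^2$ and $v=0$ for $z>R$ form a Hilbert space with norm $\|\na v\|_{L^2}$. On this space the functional
\[
J(v)=\frac12\int_\cC|\na v|^2+\int_D\big(v+t(R-z)_+\big)_+
\]
is convex, coercive and, by Poincar\'e's inequality, continuous. Let $v$ be a minimizer, and set $u=v+t(R-z)_+$. Comparing $v$ with $v+\eps\varphi$ gives
\[
\int\na u\cdot\na\varphi+\int_D\varphi_+\ge0\qquad\forall\varphi\in C_c^\infty(\{z<R\}).
\]
That is, $0\le\Delta u\le\one_D$ in $\{z<R\}$. Hence $u$ is locally $W^{2,s}$ in $\{z\le R\}$ for all $s<\infty$, and in particular $u\in C(\cC)$. Since $v$ is harmonic with finite energy in $\{z<\min g\}$, the function $u-tz_-$ is bounded. Variations supported in the open sets $\{u>0\}$ and $\{u<0\}$ show that $\Delta u=\one_D$ in the first and $\Delta u=0$ in the second. Lemma \ref{lemm:max}, applied to $-u$, gives $u\ge0$.

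Let $b(z)\ge0$ be the $C^{1,1}$ function with $b''=\one_{(m,m+t)}$ that vanishes for $z\ge m+t$. Then $u-b$ is bounded, and $\Delta u=\one_D\ge b''$ in $\{u>b\}$. By Lemma \ref{lemm:max}, $u\le b$. So $u$ vanishes near $\{z=R\}$ and belongs to $W^{2,s}_{\rm loc}(\cC)$. Consequently $\Delta u=0$ a.e.\ on $\{u=0\}$, and \eqref{obstacle} follows.
\end{proof}

\begin{prop}\label{prop:existence}
Let $f_0$, $L$ and $\delta_*$ be as in Theorem \ref{theo:main}. There is $h\in C(\T^d\times[0,\infty))$ such that, for all $t\ge0$, $\|\na h(t)\|_{L^\infty}\le L$ and
\begin{equation}\label{integral}
h(t)=f_0+\int_0^tH(h(s))\,ds\quad\text{in }L^{2+\delta_*}(\T^d).
\end{equation}
\end{prop}
\begin{proof}
Let $u_t=u[f_0,t]$, and note that $u_0=0$.

\smallskip\noindent\emph{The free boundary is a Lipschitz graph.}
If $c\ge L|y|$, then $f_0\le f_0(\cdot+y)+c$. Lemma \ref{lemm:obstacle} and translation invariance give
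\begin{equation}\label{ucone}
u_t(x,z)\le u_t(x+y,z-c).
\end{equation}
For $t>0$, the function $u_t$ is nonnegative, harmonic and unbounded in $\Omega_{f_0}$, so it is positive there. Set $h(x,t)=\sup\{z:u_t(x,z)>0\}$ for $t>0$, and $h(\cdot,0)=f_0$. By \eqref{ucone}, $h(t)$ is $L$-Lipschitz and $\{u_t>0\}=\Omega_{h(t)}$ for $t>0$. Moreover $h$ is nondecreasing in $t$, by Lemma \ref{lemm:obstacle}, and
\begin{equation}\label{Deltau}
\Delta u_t=\one_{\{f_0(x)<z<h(x,t)\}}\qquad\forall t\ge0.
\end{equation}

\smallskip\noindent\emph{Continuity in time.}
The horizontal average of $u_t$ vanishes for large $z$, and is affine with slope $-t$ for $z<\min f_0$. Integrating \eqref{Deltau} over $\cC$ therefore gives $\int(h(t)-f_0)\,dx=t$. For $s<t$, the function $h(t)-h(s)$ is thus nonnegative and $2L$-Lipschitz, with integral $t-s$. It follows that it tends to zero uniformly as $t-s\to0$.

\smallskip\noindent\emph{The time derivative of $u_t$ is the pressure.}
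For $0\le s<t$, let $w=(u_t-u_s)/(t-s)$. Then $w\ge0$, $w$ vanishes outside $\Omega_{h(t)}$, and $w-z_-$ is bounded. By \eqref{Deltau}, $w$ is subharmonic in $\cC$ and harmonic in $\Omega_{h(s)}$. The function $p_{h(s)}-w$ can be positive only in $\Omega_{h(s)}$, where it is harmonic. The function $w-p_{h(t)}$ can be positive only in $\Omega_{h(t)}$, where it is subharmonic. Lemma \ref{lemm:max} yields
\[
p_{h(s)}\le\frac{u_t-u_s}{t-s}\le p_{h(t)}.
\]
By Lemma \ref{lemm:p}(ii), $p_{h(t)}$ is continuous in $t$. We conclude that $u_t=\int_0^tp_{h(s)}\,ds$.

\smallskip\noindent\emph{The equation.}
Test \eqref{Deltau} with $\varphi=\zeta(x)\chi(z)$, where $\zeta\in C^\infty(\T^d)$ and $\chi\in C_c^\infty(\Rr)$ equals $1$ on $[\min f_0,\max h(t)]$. Using \eqref{Hweak}, we obtain
\[
\int_{\T^d}\zeta\,(h(t)-f_0)\,dx=\int_\cC u_t\,\Delta\varphi=\int_0^t\!\int_\cC p_{h(s)}\,\Delta\varphi\;ds=\int_0^t\!\int_{\T^d}\zeta\,H(h(s))\,dx\,ds.
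\]
By \eqref{Hbounds} and Lemma \ref{lemm:cont}, the map $s\mapsto H(h(s))$ is bounded and weakly continuous in the separable space $L^{2+\delta_*}$. It is therefore locally Bochner integrable, and \eqref{integral} follows.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $h$ be given by Proposition \ref{prop:existence}, and set $f(x,t)=h(x,t)-t$. Then $f$ is continuous, $f(\cdot,0)=f_0$, and $\|\na f(t)\|_{L^\infty}\le L=\|\na f_0\|_{L^\infty}$ for all $t$. Since $H(f(t))=H(h(t))$, identity \eqref{integral} and the bound \eqref{Hbounds} give
\[
\p_tf=H(f)-1=-G(f)f,\qquad \|\p_tf\|_{L^\infty((0,\infty);L^{2+\delta_*})}\le2(1+L^2)+1.
\]
By Proposition \ref{prop:strongvisc}, $f$ is a viscosity solution.

Adding a constant to a viscosity solution gives another one. So if $f_1$ and $f_2$ are any viscosity solutions and $c=\|f_1(0)-f_2(0)\|_{L^\infty}$, Proposition \ref{prop:comparison} shows that $f_2-c\le f_1\le f_2+c$. This proves \eqref{stability} and uniqueness.

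Finally, the zero function is a strong solution, hence a viscosity solution. Comparing $f$ with it gives $\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}$, so that $f\in L^\infty((0,\infty);W^{1,\infty}(\T^d))$.\qed

\begin{thebibliography}{99}

\bibitem{AA} S. Agrawal and T. Alazard, \emph{Refined Rellich boundary inequalities for the derivatives of a harmonic function}, arXiv:2205.04756.

\bibitem{APW} S. Agrawal, N. Patel and S. Wu, \emph{Rigidity of acute angled corners for one phase Muskat interfaces}, Adv. Math. 412 (2023), 108801.

\bibitem{AK} T. Alazard and H. Koch, \emph{The Hele-Shaw semi-flow}, arXiv:2312.13678.

\bibitem{AMS} T. Alazard, N. Meunier and D. Smets, \emph{Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation}, Comm. Math. Phys. 377 (2020), 1421--1459.

\bibitem{Baiocchi} C. Baiocchi, \emph{Su un problema di frontiera libera connesso a questioni di idraulica}, Ann. Mat. Pura Appl. 92 (1972), 107--127.

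\bibitem{Bernard} P. Bernard, \emph{Lasry-Lions regularization and a lemma of Ilmanen}, Rend. Semin. Mat. Univ. Padova 124 (2010), 221--229.

\bibitem{CL} P. Cardaliaguet and O. Ley, \emph{Some flows in shape optimization}, Arch. Ration. Mech. Anal. 183 (2007), 21--58.

\bibitem{CR} P. Cardaliaguet and E. Rouy, \emph{Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids}, SIAM J. Math. Anal. 38 (2006), 143--165.

\bibitem{CGS} H. A. Chang-Lara, N. Guillen and R. W. Schwab, \emph{Some free boundary problems recast as nonlocal parabolic equations}, Nonlinear Anal. 189 (2019), 111538.

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Ration. Mech. Anal. 65 (1977), 275--288.

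\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains}, Ann. of Math. 125 (1987), 437--465.

\bibitem{DGN2} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. 76 (2023), 3912--3967.

\bibitem{DGN3} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem in 3D}, arXiv:2308.14230.

\bibitem{EJ} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 93--107.

\bibitem{FZ} A. Fathi and M. Zavidovique, \emph{Ilmanen's lemma on insertion of $C^{1,1}$ functions}, Rend. Semin. Mat. Univ. Padova 124 (2010), 203--219.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

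\bibitem{Ilmanen} T. Ilmanen, \emph{The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 193--204.

\bibitem{JK80} D. Jerison and C. E. Kenig, \emph{An identity with applications to harmonic measure}, Bull. Amer. Math. Soc. (N.S.) 2 (1980), 447--451.

\bibitem{JK95} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{Kim} I. C. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. 168 (2003), 299--328.

\bibitem{KK} B. Kirchheim and J. Kristensen, \emph{Differentiability of convex envelopes}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 725--728.

\bibitem{Krystof} V. Kry\v{s}tof, \emph{Generalized versions of Ilmanen lemma: insertion of $C^{1,\omega}$ or $C^{1,\omega}_{\rm loc}$ functions}, Comment. Math. Univ. Carolin. 59 (2018), 223--231.

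\bibitem{Liang} Z. Liang, \emph{Global well-posedness for the Hele-Shaw problem with point injection}, arXiv:2605.11251.

\bibitem{NP} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020), 35--100.

\bibitem{STT} R. Schwab, S. Tu and O. Turanova, \emph{Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions}, arXiv:2404.10972.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{Stein} P. Stein, \emph{On a theorem of M. Riesz}, J. London Math. Soc. 8 (1933), 242--247.

\bibitem{TZ} O. Turanova and Y. P. Zhang, \emph{Well-posedness of a Hele-Shaw problem in general dimensions}, arXiv:2607.20395.

\end{thebibliography}

\end{document}
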